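\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BESQ}{\mathtt{BESQ}}
\newcommand{\Stable}{\mathtt{Stable}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Faces of stable shredded spheres:\\ a connectivity transition via marked L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
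\maketitle

\begin{abstract}
The stable shredded sphere is a random compact metric space built from a spectrally positive $\Stable(1+\alpha)$ excursion, with one face for each jump. Bj\"ornberg, Curien and Stef\'ansson, who introduced it, asked whether any two faces are joined by a finite chain of touching faces. We show that the answer changes exactly once as $\alpha$ varies. There is $\alpha_c\in(\frac12,1)$ such that the graph of faces is almost surely connected for $\alpha<\alpha_c$ and almost surely has infinitely many components for $\alpha>\alpha_c$. We use the scaffolding-and-spindles construction of Forman, Pal, Rizzolo and Winkel, which turns faces into the blocks of an interval partition evolution. Its Markov property gives a zero--one law, and it lets us couple the graphs for different $\alpha$ monotonically.
\end{abstract}

\section{Introduction}

We begin with the construction of Bj\"ornberg, Curien and Stef\'ansson \cite{BCS}. Fix $\alpha\in(0,1)$. Let $\be$ be the normalised excursion of a spectrally positive $\Stable(1+\alpha)$ process, extended to $\mathbb R$ with period $1$. For $0\le s\le t\le 1$, set
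\begin{align*}
 D^{\rm u}(s,t)&=\be(s)+\be(t)-2\inf_{[s,t]}\be,\\
 D^{\rm d}(s,t)&=2\min\Big\{\sup_{[s,t]}\be,\ \sup_{[0,s]\cup[t,1]}\be\Big\}-\be(s)-\be(t).
\end{align*}

\begin{definition}\label{def:sphere}
Let $D^*$ be the largest pseudo-metric on $[0,1]$ that is bounded by both $D^{\rm u}$ and $D^{\rm d}$. The \emph{shredded sphere} $\cS_{1+\alpha}$ is the associated quotient metric space. The \emph{face} of a jump time $t$ is the image in $\cS_{1+\alpha}$ of the following times, taken modulo $1$:
\begin{align*}
 r_t(h)&=\inf\{u\ge t\colon \be(u)\le h\},\qquad \be(t-)\le h\le \be(t),\\
 l_t(h)&=\sup\{u<t\colon \be(u)\ge h\},\qquad \be(t-)<h\le \be(t).
\end{align*}
In the \emph{graph of faces}, two faces are adjacent if they intersect.
\end{definition}

Informally, we draw $\be$ on a cylinder, slit the cylinder along each jump, and collapse every horizontal segment that crosses no slit. The two sides of a slit form a face. These spaces are the scaling limits of causal random maps with large faces \cite[Theorem 1.1]{BCS}. Using work of Bertoin \cite{Bertoin94}, it is shown in \cite{BCS} that some faces touch. Whether the graph of faces is connected is left open there, as a concrete case of a broader question on the topology of $\cS_{1+\alpha}$; see \cite[Section 1.4 and Question 1.2]{BCS}. We know of no value of $\alpha$ for which this had been decided.

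\begin{theorem}[Phase transition]\label{thm:main}
There is $\alpha_c\in(\frac12,1)$ with the following properties.
\begin{enumerate}
\item[(i)] For $\alpha<\alpha_c$, the graph of faces of $\cS_{1+\alpha}$ is a.s.\ connected.
\item[(ii)] For $\alpha>\alpha_c$, it a.s.\ has infinitely many components.
\end{enumerate}
At $\alpha=\alpha_c$, one of these two conclusions holds.
\end{theorem}

In particular the graph is connected for all stable indices up to and including $3/2$. We do not find the value of $\alpha_c$ or decide which conclusion holds there, and we do not classify $\cS_{1+\alpha}$ up to homeomorphism.

Our approach comes from Forman, Pal, Rizzolo and Winkel \cite{FPRW1}. They call the stable process \emph{scaffolding} and mark each jump by a squared Bessel excursion, its \emph{spindle}. The widths of the spindles at level $y$, listed in order, form an interval partition, and this partition is a diffusion in $y$. The marks play no part in Definition \ref{def:sphere}, but they supply the horizontal coordinate that the shredded sphere lacks. Two faces touch when the mass between their spindles vanishes, and that mass evolves as a squared Bessel process of dimension $2\alpha$.

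The same representation lets us compare different values of $\alpha$. A \emph{clade} consists of one jump followed by the stable process, run until it returns to the bottom of that jump. Its jumps form a graph by the same rule as the faces (Definition \ref{def:touch}), and we will see that the part of $\cS_{1+\alpha}$ above certain random levels is coded by a clade.

\begin{theorem}[Monotonicity]\label{thm:mono}
Let $0<\alpha'<\alpha<1$. The graphs $\cG$ and $\cG'$ of clades with parameters $\alpha$ and $\alpha'$ can be coupled so that a.s.\ there is a surjection from the vertices of $\cG$ to those of $\cG'$ which sends adjacent vertices to adjacent or equal vertices.
\end{theorem}

\subsection{Related work on bubbles and spindles}

The question in \cite{BCS} parallels one of Duplantier, Miller and Sheffield \cite[Question 11.2]{DMS} on the bubbles of ${\rm SLE}_\kappa$, $\kappa\in(4,8)$. Gwynne and Pfeffer \cite{GP} proved that the graph of bubbles is connected for $\kappa\le\kappa_0\approx5.6158$. Liu and Zhuang \cite{LZ} proved that it is disconnected for $\kappa$ close to $8$, and conjectured a single critical value. These results concern two independent stable processes and do not apply to shredded spheres, where one process is glued to itself. We do borrow from \cite{GP} the idea of a Markovian chain whose logarithmic size is a random walk, which is forced through cut points. Our treatment of $\alpha$ close to $1$ is in the spirit of \cite{LZ}, with a quadratic recursion of the kind used by Gou\'er\'e \cite{Gouere}.

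The squared Bessel laws that we need are from \cite{FPRW2}. The nesting of interval partition evolutions behind Theorem \ref{thm:mono} is due to Shi and Winkel \cite{SW}; what we add is its consequence for touching faces. A\"id\'ekon, Shi and Wang \cite{ASW} realise the spindles as regions of a half-plane and study the gasket that they leave.

\subsection{Structure of this paper and overview of the proof}

Section \ref{sec:ingr} translates the problem into the language of scaffolding and spindles. Let $p(\alpha)$ be the probability that the graph of a clade is connected. Four steps then prove Theorem \ref{thm:main}.

\emph{Proposition \ref{prop:01}} shows that $p(\alpha)\in\{0,1\}$ and that $p(\alpha)$ decides the question for $\cS_{1+\alpha}$. The reason is that the interval partition repeatedly reduces to a single block before it dies out.

\emph{Theorem \ref{thm:mono}}, proved in Section \ref{sec:mono}, shows that $p$ is non-increasing.

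\emph{Proposition \ref{prop:conn}} shows that $p=1$ near $\alpha=\frac12$. From each face we build a chain of ever larger faces that never goes below a prescribed level. This drives every component to both poles of the sphere.

\emph{Proposition \ref{prop:disc}} shows that $p=0$ for $\alpha$ close to $1$. Large jumps are then rare at every scale, and a chain across a large box must cross two almost independent small boxes.

Two technical proofs are deferred to the appendices.

\section{Ingredients: loops, scaffolding and spindles}\label{sec:ingr}

\subsection{Touching jumps}

Let $X$ be the spectrally positive L\'evy process with Laplace exponent $\lambda^{1+\alpha}$. Its L\'evy density is $\alpha(1+\alpha)z^{-2-\alpha}/\Gamma(1-\alpha)$. It is recurrent, hits points and does not creep upwards, and $0$ is regular for both half-lines \cite{BertoinLevy}.

We identify a jump with its time $t$. Its \emph{bottom} is $X(t-)$, its \emph{top} is $X(t)$, and its \emph{range} is the open interval between them. It \emph{crosses} the levels in its range. A \emph{descent from $x>0$} is $X$ started from $x$ and stopped on hitting $0$. A \emph{clade of height $x$} is such a descent, preceded by a jump from $0$ to $x$ at time $0$. A \emph{loop} is an excursion or a clade whose time interval is closed up into a circle.

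\begin{definition}\label{def:touch}
Two jumps $s<t$ of $X$ \emph{touch at level $h$} if both cross $h$ and no jump in $(s,t)$ does. Two jumps of a loop touch at level $h$ if both cross $h$ and one of the two open arcs between them contains no jump crossing $h$. A \emph{chain} is a finite sequence of jumps, each touching the next. The \emph{graph} of a loop has the jumps as vertices and the touching pairs as edges.
\end{definition}

The ranges of the jumps in a chain cover an interval, whose length we call the \emph{extent} of the chain. By scaling, the law of the graph $\cG$ of a clade does not depend on its height. We set $p(\alpha)=\bP(\cG\text{ is connected})$.

\begin{proposition}\label{prop:faces}
Almost surely, two distinct faces of $\cS_{1+\alpha}$ intersect if and only if the corresponding jumps of the loop $\be$ touch.
\end{proposition}

We prove this in Appendix \ref{app:faces}. The next lemma carries statements from $X$ to $\be$.

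\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item[(i)] Consider a property of paths on compact intervals that is invariant under translations of time and level. If a.s.\ it holds for $X$ on all compact intervals, then a.s.\ it holds for $\be$ on all compact intervals of length less than $1$.
\item[(ii)] Up to translations of time and level, the law of $\be$ is invariant under the \emph{rotation} $\be\mapsto(-\be((-t)-),\,t\in\mathbb R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an independent uniform time $U$, the process $(\be(U+t)-\be(U),\,0\le t\le1)$ is a stable bridge \cite{Chaumont97}. The bridge is invariant under rotation, which gives (ii). On $[0,1-\varepsilon]$ its law is absolutely continuous with respect to that of $X$. So a.s., for a.e.\ $u$ and all rational $\varepsilon>0$, the property holds on all compact subintervals of $[u,u+1-\varepsilon]$. Every interval of length less than $1$ is such a subinterval.
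\end{proof}

\subsection{Spindles: the graph seen level by level}

We write $\BESQ(\delta)$ for a squared Bessel process of dimension $\delta$. As in \cite[Section 2]{FPRW1}, mark each jump $t$ independently by a $\BESQ(-2\alpha)$ excursion $f_t$, conditioned to have length equal to the size $z$ of the jump. This spindle is continuous, and positive exactly on $(0,z)$. Put
\[
 M^y(t)=\sum_{s\le t}f_s(y-X(s-)),\qquad
 \beta^y=\big\{(M^y(t-),M^y(t))\colon t\text{ crosses }y\big\}.
\]
The \emph{blocks} of the interval partition $\beta^y$ cover $[0,\|\beta^y\|]$ up to a null set, where $\|\beta^y\|=M^y(\infty)$ is the \emph{total mass}. We compare interval partitions by the Hausdorff distance between the sets of points of $[0,\|\beta\|]$ that lie in no block.

To start from one block of mass $a$, run a $\BESQ(-2\alpha)$ process from $a$ until it hits $0$. Use its lifetime as the height of a clade and its path as the spindle of the first jump. We call the resulting process $(\beta^y,\,y\ge0)$ an \emph{$\alpha$-evolution}. We use the following known facts.

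\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 1.3]{FPRW1}} The $\alpha$-evolution is a self-similar, path-continuous strong Markov process, for a metric stronger than the Hausdorff distance.
\item[(ii)] {\rm\cite[Lemma 3.6]{FPRW1}} Almost surely, for all $t$, the maps $y\mapsto M^y(t-)$ and $y\mapsto M^y(t)$ are continuous on $(0,\infty)$.
\item[(iii)] {\rm\cite[Theorems 1.4 and 1.8, Section 3]{FPRW2}} The total mass of an $\alpha$-evolution is a $\BESQ(0)$, absorbed at $0$. For a marked descent from $x$, the total mass at levels $y\in[0,x]$ is a $\BESQ(2\alpha)$ started from $0$.
\end{enumerate}
\end{proposition}

The lemma cited in (ii) sorts the spindles into families with disjoint supports and summable H\"older constants. Hence the sum over any set of spindles is continuous in the level.

\begin{corollary}\label{cor:RK}
\begin{enumerate}
\item[(i)] The levels in $[0,x]$ crossed by no jump of a descent from $x$ form the zero set of a $\BESQ(2\alpha)$ started from $0$.
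\item[(ii)] Almost surely, whenever $u<v<w$ and $\max\{X(u),X(w)\}<h<X(v)$, some jump in $(u,w)$ crosses $h$.
\end{enumerate}
\end{corollary}

\begin{proof}
The total mass at a level is positive if and only if a jump crosses it. This gives (i).

In a clade, every positive rational level below the maximum is a.s.\ crossed. As the total mass is absorbed at $0$, every positive level below the maximum is crossed. By scaling this holds for clades of any height. Now choose a rational $y$ with $\max\{X(u),X(w)\}<y<h$. The excursion of $X$ above $y$ that contains $v$ lies in $(u,w)$. For fixed $y$, a.s.\ every excursion above $y$ starts with a jump crossing $y$ \cite[Proposition A.3]{FPRW1}. By the strong Markov property these excursions are clades based at $y$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:read}
For an $\alpha$-evolution, let $\cO=\{(y,x)\colon y>0,\ x\text{ lies in a block of }\beta^y\}$. The connected components of $\cO$ are the sets
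\[
 \cO_t=\{(y,x)\colon t\text{ crosses }y,\ M^y(t-)<x<M^y(t)\},
\]
one for each jump $t$. Two jumps touch at level $y$ if and only if their blocks in $\beta^y$ share an endpoint, with $0$ and $\|\beta^y\|$ identified. In particular, $\cG$ is a function of $(\beta^y,\,y\ge0)$.
\end{lemma}

\begin{proof}
The sets $\cO_t$ are disjoint, and by Proposition \ref{prop:known}(ii) they are open and connected. An arc of the loop contains no jump crossing $y$ exactly when it carries no mass at level $y$.
\end{proof}

\section{Bottlenecks and a zero--one law}

A level $y$ is a \emph{bottleneck} of a loop if exactly one jump crosses it. If $\cG$ is the graph of the loop, let $\cG^{>y}$ be the graph on the jumps with top above $y$, in which two jumps are adjacent if they touch at a level above $y$.

\begin{lemma}\label{lem:neck}
Let $y$ be a bottleneck, crossed by the jump $t$.
\begin{enumerate}
\item[(i)] A component of $\cG$ that has a jump with bottom below $y$ and a jump with top above $y$ contains $t$.
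\item[(ii)] Two vertices of $\cG^{>y}$ are joined in $\cG$ if and only if they are joined in $\cG^{>y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the ranges along a chain cover an interval. For (ii), a vertex of $\cG^{>y}$ that touches another jump at a level $h\le y$ must cross $y$, so it is $t$. Take a chain between two vertices of $\cG^{>y}$. If some of its steps are not edges of $\cG^{>y}$, the first of them starts at $t$ and the last ends at $t$. Delete this part of the chain.
\end{proof}

Let $\bn$ be the It\^o measure of excursions of $X$ above its infimum. An excursion under $\bn$, rescaled to unit duration, has the law of $\be$. So a scale-invariant property holds a.s.\ for $\be$ if and only if it holds $\bn$-a.e. Let $\tau_r$ be the first passage time above $r>0$, and recall that $\bn(\tau_r<\infty)<\infty$. On $\{\tau_r<\infty\}$, let $h_r$ be the least level $h\ge r$ crossed by no jump after $\tau_r$. Set $E_r=\{\tau_r<\infty,\ h_r<X(\tau_r)\}$.

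\begin{lemma}\label{lem:cap}
\begin{enumerate}
\item[(i)] Under $\bn(\,\cdot\,|\,E_r)$, the level $h_r$ is a bottleneck, and the part of the excursion above $h_r$ is a clade of random height. In particular, $\cG^{>h_r}$ is distributed as the graph of a clade.
\item[(ii)] For $\bn$-a.e.\ excursion, there are infinitely many $r\in\{2^{-j}\colon j\ge1\}$ for which $E_r$ occurs and $h_r<2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $E_r$ the jump $\tau_r$ crosses $h_r$, and no other jump does. Given the path up to $\tau_r$, the rest is a descent from $x=X(\tau_r)$. Index the excursions of this descent above its infimum by their starting levels $z\in(0,x)$. They form a Poisson random measure with intensity $dz\otimes\bn$. Let $\zeta_z$ be the height of the excursion at $z$. By Corollary \ref{cor:RK}(ii), a level $h<x$ is uncrossed after $\tau_r$ if and only if
\begin{equation}\label{eq:free}
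 z+\zeta_z\le h\quad\text{for all atoms }z<h.
\end{equation}
Thus $\min\{h_r,x\}$ is a stopping time when the atoms are read in increasing order of $z$. The set of levels satisfying \eqref{eq:free} is predictable and Lebesgue-null, so a.s.\ there is no atom at $h_r$. By the strong Markov property, the atoms in $(h_r,x)$ form a Poisson random measure again. They code a descent from $x$ to $h_r$. Apart from $\tau_r$, the jumps with top above $h_r$ are exactly the jumps of this descent.

(ii) Let $\bP^\uparrow$ be the law of $X$ conditioned to stay positive, started from $0$. This is a self-similar Feller process which is positive at positive times and tends to infinity. Started from $x$, its infimum is uniform on $[0,x]$. On events that are determined by time $t_0$ and contained in $\{\text{duration}>t_0\}$, the measure $\bn$ is absolutely continuous with respect to $\bP^\uparrow$. See \cite{Chaumont96} for these facts.

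Under $\bP^\uparrow$, the event $B_r=\{X>2r\text{ on }[\tau_r,\infty)\}$ has a positive probability that does not depend on $r$. So $B=\limsup_jB_{2^{-j}}$ has positive probability. For each $t_0>0$, the event $B$ coincides a.s.\ with the event that
\begin{equation}\label{eq:germ}
 \tau_r<t_0\ \text{ and }\ X>2r\text{ on }[\tau_r,t_0]\qquad\text{for infinitely many }r=2^{-j}.
\end{equation}
Blumenthal's zero--one law gives $\bP^\uparrow(B)=1$. Hence \eqref{eq:germ} holds $\bn$-a.e.\ on $\{\text{duration}>t_0\}$.

Condition on the path up to $t_0$, which fixes the sequence of $r$ in \eqref{eq:germ}. By Corollary \ref{cor:RK}(i), the levels in $[0,X(t_0)]$ that are uncrossed after $t_0$ form the zero set $Z$ of a $\BESQ(2\alpha)$. As $2\alpha<2$, the set $Z$ meets $(r,2r)$ with a positive probability, the same for all small $r$. By Blumenthal's law again, it a.s.\ meets $(r,2r)$ for infinitely many $r$ of our sequence. For these $r$ we have $h_r<2r<X(\tau_r)$. Finally, let $t_0\downarrow0$.
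\end{proof}

\begin{corollary}\label{cor:top}
Almost surely, the bottlenecks of $\be$ accumulate at $0$ and at $\max\be$, and those of a clade accumulate at its maximum.
\end{corollary}

\begin{proof}
Lemma \ref{lem:cap} gives accumulation at $0$, and rotation gives accumulation at $\max\be$. The claim for clades then follows from Lemma \ref{lem:cap}(i) and scaling.
\end{proof}

\begin{proposition}[Zero--one law]\label{prop:01}
We have $p(\alpha)\in\{0,1\}$. If $p(\alpha)=1$, the graph of $\be$ is a.s.\ connected. If $p(\alpha)=0$, it a.s.\ has infinitely many components.
\end{proposition}

\begin{proof}
Consider an $\alpha$-evolution from a block of mass $1$, with graph $\cG$ and filtration $(\cF^y)$. Let $\zeta$ be the level at which it dies out, which is the maximum of the clade. For $k\ge2$, let $y_k$ be the first level at which the total mass equals $1/k$. Let $Y_k$ be the first level $y\ge y_k$ at which $\beta^y$ has at most one block. Such partitions form a closed set, so $Y_k$ is a stopping level. By Corollary \ref{cor:top}, $Y_k<\zeta$ a.s. Hence $Y_k$ is a bottleneck, and $Y_k\uparrow\zeta$.

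By Proposition \ref{prop:known}(i) and Lemma \ref{lem:read}, the graph $\cG^{>Y_k}$ is independent of $\cF^{Y_k}$ and distributed as $\cG$. By Lemma \ref{lem:neck}(ii), it is connected whenever $\cG$ is. Therefore
\[
 \bP\big(\cG\text{ is connected}\,\big|\,\cF^{Y_k}\big)\le p(\alpha).
\]
As $k\to\infty$, the left side converges a.s.\ to the indicator that $\cG$ is connected. So $p(\alpha)<1$ implies $p(\alpha)=0$.

Suppose $p(\alpha)=0$, and consider the event that $\cG$ has finitely many components. By Lemma \ref{lem:neck}(i), at most one component has tops accumulating at $\zeta$. The others lie below $Y_k$ for large $k$. Then $\cG^{>Y_k}$ is connected, by Lemma \ref{lem:neck}(ii), and this has probability zero. So $\cG$ a.s.\ has infinitely many components. Lemmas \ref{lem:cap} and \ref{lem:neck}(ii) pass this on to $\be$.

Suppose $p(\alpha)=1$. By Lemma \ref{lem:cap}, for $\bn$-a.e.\ excursion, any two jumps belong to one of the connected graphs $\cG^{>h_r}$.
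\end{proof}

\section{Nested evolutions: proof of Theorem \ref{thm:mono}}\label{sec:mono}

The up-down ordered Chinese restaurant process of \cite{RW} is a continuous-time Markov chain on finite rows of occupied tables. With parameter $\alpha$, a table with $m$ customers gains a customer at rate $m-\alpha$ and loses one at rate $m$. At rate $\alpha$, a new table with one customer appears immediately to its right. Empty tables are removed. View the row as an interval partition with integer block lengths, and let $C_n$ start from one table with $n$ customers. The main theorem of Shi and Winkel \cite[Section 2.3]{SW} contains the following statement:
\begin{equation}\label{eq:SW}
 \big(n^{-1}C_n(2ny),\,y\ge0\big)\ \text{converges in law to the $\alpha$-evolution from a block of mass $1$},
\end{equation}
in the Skorokhod topology for the Hausdorff distance. The grouping of tables below is an instance of their nested restaurants.

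\begin{proof}[Proof of Theorem \ref{thm:mono}]
Group the tables of $C_n$ into clusters of consecutive tables, starting with a single cluster. If a new table appears to the right of the last table of a cluster, it founds a new cluster with probability $\alpha'/\alpha$. In all other cases it joins the cluster of its left neighbour. A cluster with $k$ tables and $m$ customers then gains a customer at rate
\[
 (m-k\alpha)+(k-1)\alpha+(\alpha-\alpha')=m-\alpha'.
\]
It loses a customer at rate $m$, and a new cluster appears to its right at rate $\alpha'$. So the cluster sizes form a restaurant process $C_n'$ with parameter $\alpha'$.

By \eqref{eq:SW}, the rescaled pairs $(C_n,C_n')$ are tight. Any limit point $(\beta,\beta')$ couples an $\alpha$-evolution with an $\alpha'$-evolution. Equality of total masses and inclusion of the sets of partition points are preserved under Hausdorff limits, and the limiting paths are continuous. Hence a.s., for every $y$, the two total masses agree and each block of $\beta^y$ lies in a block of $\beta'^{\,y}$.

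In the notation of Lemma \ref{lem:read}, this says that $\cO\subseteq\cO'$. Each component $\cO_t$ therefore lies in a unique component $\cO'_{\phi(t)}$. The map $\phi$ is onto, because every block of $\beta'^{\,y}$ meets a block of $\beta^y$. Suppose that $s$ and $t$ touch at level $y$ and that $\phi(s)\ne\phi(t)$. The blocks of $\phi(s)$ and $\phi(t)$ at level $y$ are disjoint, and they contain two blocks that share an endpoint. So they share that endpoint too, and $\phi(s)$ touches $\phi(t)$.
\end{proof}

\section{Connectivity near $\alpha=\frac12$}

For $\rho>0$, define
\[
 \varphi(\rho)=\rho^{-2-\alpha}\big((1+\alpha)\rho-1+(1-\rho)_+^{1+\alpha}\big),
 \qquad H(\rho)=\int_\rho^\infty(1+s)^{\alpha-1}\frac{ds}{s},
\]
and set
\[
 \Delta(\alpha)=\frac1{1+\alpha}+\frac1{\alpha^2}-\int_0^\infty\varphi(\rho)H(\rho)\,d\rho .
\]

\begin{lemma}\label{lem:num}
The function $\Delta$ is continuous on $(0,1)$, and $\Delta(\frac12)>0$.
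\end{lemma}

We verify this in Appendix \ref{app:num}. The quantity $\Delta$ arises from a single first passage.

\subsection{One passage}

Let $X$ start at distance $x$ below a given level, and run it until it first jumps across that level. Let $U$ and $O$ be the parts of this jump below and above the level. Let $D\ge x$ be the greatest distance below the level reached before the jump. Write $c=\sin(\pi\alpha)/\pi$.

\begin{lemma}\label{lem:passage}
For $x\in(0,1)$, the variable $V=\max\{O+\min(U,1),\,1-D\}$ satisfies
\[
 \bE[\log V]\ge c\,x^\alpha\big(\Delta(\alpha)-x\big)+\log(1-x).
\]
\end{lemma}

\begin{proof}
The distance below the level is a spectrally negative process with scale function $W(z)=z_+^\alpha/\Gamma(1+\alpha)$. Killed on leaving $[0,d]$, it has potential density $W(x)W(d-u)/W(d)-W(x-u)$; see \cite[Theorem 8.7]{Kyp}. By the compensation formula, for $x\le d\le\infty$,
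\begin{equation}\label{eq:triple}
 \bP(U\in du,\,O\in do,\,D\le d)=(1+\alpha)c\,\frac{x^\alpha(1-u/d)_+^\alpha-(x-u)_+^\alpha}{(u+o)^{2+\alpha}}\,du\,do.
\end{equation}
We use the identity
\[
 \bE[\log V]=\int_1^\infty\bP(V>w)\frac{dw}w-\int_0^1\bP(V<w)\frac{dw}w.
\]

For $w>1$, take $d=\infty$ in \eqref{eq:triple} and integrate over $x<u<1$, $o>w-u$ and over $u\ge1$, $o>w-1$. This gives
\[
 \bP(V>w)\ge c\,x^\alpha\big((1-x)w^{-1-\alpha}+\alpha^{-1}w^{-\alpha}\big).
\]
So the first integral is at least $c\,x^\alpha\big((1+\alpha)^{-1}+\alpha^{-2}-x\big)$.

For $w\le1-x$, put $d=1-w$. Then $\{V<w\}=\{U+O<w,\ D>d\}$. Subtracting \eqref{eq:triple} from its version with $d=\infty$, we obtain
\[
 \bP(V<w)=(1+\alpha)c\,x^\alpha\int_0^w\!\!\int_0^z\frac{1-(1-u/d)_+^\alpha}{z^{2+\alpha}}\,du\,dz
 =c\,x^\alpha d^{-\alpha}\int_0^{w/d}\varphi(\rho)\,d\rho .
\]
The substitution $s=w/(1-w)$ turns $d^{-\alpha}dw/w$ into $(1+s)^{\alpha-1}ds/s$. So the levels $w\le1-x$ contribute at most $c\,x^\alpha\int\varphi H$ to the second integral. The remaining $w$ contribute at most $-\log(1-x)$.
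\end{proof}

\subsection{Chains that stay above a level}

\begin{proposition}\label{prop:climb}
Suppose $\Delta(\alpha)>0$. Almost surely, for all jumps $s<t$ of $X$ whose ranges intersect, there is a chain within $[s,t]$ from $s$ to a jump whose top is at least $X(t)$.
\end{proposition}

\begin{proof}
The jumps can be enumerated by stopping times. Fix one of them, $s$, and a rational level $a_0$, and work on the event that $s$ crosses $a_0$. We construct jumps $s=t_0<t_1<\cdots$ tending to infinity, each touching the next at a level above $a_0$.

\emph{Step 1: the exploration.} At stage $j$ we have a stopping time $S_j$, a \emph{current jump} $t^*\le S_j$ and a \emph{floor} $a_j$ with $a_0\le a_j<X(S_j)$. We maintain the following property:
\begin{equation}\label{eq:wall}
 \text{each level in }(a_j,X(S_j))\text{ is crossed by $t^*$ and by no jump in }(t^*,S_j].
\end{equation}
We start with $S_0=t^*=s$, and write $L_j=X(S_j)-a_j$.

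Fix a small $\delta>0$. To describe one stage, translate and scale so that $a_j=0$ and $L_j=1$. Run $X$ from $S_j$ until it hits $1-\delta$. Let $g$ be the highest level in $[1-\delta,1]$ that is not crossed during this descent. By Corollary \ref{cor:RK}(i), $g=1-\delta+\delta B$, where $B\in(0,1)$ is distributed as the last zero before time $1$ of a $\BESQ(2\alpha)$ started from $0$.

Now run $X$ until its first jump $T$ across $g$, and define $U,O,D$ for this passage as in Lemma \ref{lem:passage}. By \eqref{eq:wall}, $T$ touches $t^*$ at level $g>a_j$. We have two options.
\begin{enumerate}
\item[(a)] Make $T$ the current jump, and set $S_{j+1}=T$ and $a_{j+1}=\max\{g-U,0\}$. Then $L_{j+1}=O+\min(U,g)$.
\item[(b)] If $g-D>0$, keep the current jump and the floor. Let $S_{j+1}$ be the first time after $T$ at which $X$ hits $g-D$. Then $L_{j+1}=g-D$.
\end{enumerate}
Both options preserve \eqref{eq:wall}; in case (b) this is because $X\ge g-D$ on $[S_j,S_{j+1}]$. We choose the option with the larger $L_{j+1}$.

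\emph{Step 2: the drift.} By the strong Markov property and scaling, the ratios $L_{j+1}/L_j$ are i.i.d. Given $B$, each is distributed as $gV$, where $V$ is as in Lemma \ref{lem:passage} with $x=\delta B/g\in[\delta B,\delta]$. For $\delta\le\Delta(\alpha)/2$ we get
\[
 \bE\big[\log(L_1/L_0)\big]\ge\tfrac12c\,\Delta(\alpha)\,\bE[B^\alpha]\,\delta^\alpha+2\log(1-\delta).
\]
Since $\alpha<1$, this is positive for small $\delta$. Then $L_j\to\infty$ a.s. The current jump has size at least $L_j$, and jump sizes are bounded on compact time intervals. So the successive current jumps form the required sequence $(t_i)$.

\emph{Step 3: conclusion.} Given $s<t$ as in the statement, choose a rational $a_0$ crossed by both. If $t$ is one of the $t_i$, we are done. Otherwise $t_i<t<t_{i+1}$ for some $i$, and $t_i$ touches $t_{i+1}$ at a level $h>a_0>X(t-)$. The jump $t$ does not cross $h$, so $X(t)\le h<X(t_i)$.
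\end{proof}

\begin{proposition}\label{prop:conn}
If $\Delta(\alpha)>0$, then $p(\alpha)=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:transfer}(i), Proposition \ref{prop:climb} applies to any ordered pair of distinct jumps of the loop $\be$. Take a component of the graph of $\be$, and let $y$ be the supremum of the tops of its jumps. Suppose $y<\max\be$. By Corollary \ref{cor:RK}(ii) and Lemma \ref{lem:transfer}(i), some jump $t$ crosses $y$. The component has a jump $s$ with top in $(\be(t-),y]$, and the ranges of $s$ and $t$ intersect. So the component has a jump with top at least $\be(t)>y$, a contradiction.

Thus in every component the tops approach $\max\be$. By rotation, the bottoms approach $0$. By Corollary \ref{cor:top} there is a bottleneck, and by Lemma \ref{lem:neck}(i) the jump crossing it belongs to every component. So the graph of $\be$ is connected, and Proposition \ref{prop:01} gives $p(\alpha)=1$.
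\end{proof}

\section{Disconnection for $\alpha$ close to $1$}

\subsection{Boxes}

Fix $n=8$ and $m=4n+3$. Let $I=[u,v]$ be an interval of levels, and let $X$ start at or above $v$. Let $\sigma_0(I)$ be the hitting time of $u$. Let $\sigma_{i+1}(I)$ be the first time after $\sigma_i(I)$ at which $X$ hits $u$ having visited $v$ in between. The time interval $(\sigma_i(I),\sigma_{i+1}(I)]$ is the $i$th \emph{column} of $I$. Almost surely $X$ exceeds $v$ in every column, so Corollary \ref{cor:RK}(ii) gives:
\begin{equation}\label{eq:column}
 \text{for every }h\in(u,v),\text{ every column of $I$ contains a jump crossing }h.
\end{equation}
In particular, two jumps after $\sigma_0(I)$ that touch at a level in $(u,v)$ lie in equal or consecutive columns.

\begin{definition}
The \emph{box} $(I,i)$ has \emph{window} $(\sigma_i(I),\sigma_{i+m+1}(I)]$, made up of columns $i,\ldots,i+m$. For $\eta\ge0$, a chain is \emph{admissible} for this box if its jumps lie in the window, have ranges in $I$, and have sizes at least $\eta$. The box is \emph{$\eta$-traversed} if some admissible chain either has extent at least $(v-u)/2$, or meets both column $i$ and column $i+m$.
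\end{definition}

This event depends only on the path during the window. Let $b(\eta)$ be its probability when $v-u=4$. By the strong Markov property, $b(\eta)$ does not depend on $u$ or $i$. Note that $b(\eta)=0$ for $\eta>4$, and that $b(\eta)\uparrow b(0)$ as $\eta\downarrow0$ because chains are finite.

Let $K\ge6$ be an integer, and start $X$ from $4K$. The \emph{big box} is $([0,4K],0)$. By scaling, it is $\eta$-traversed with probability $b(\eta/K)$. We write $\Sigma_j=\sigma_j([0,4K])$ and call the associated columns \emph{big}. The \emph{small boxes} are $(I_k,i)$, where $I_k=[k,k+4]$, $0\le k\le4K-4$ and $0\le i<K^2$. There are at most $4K^3$ of them. Note that $\sigma_0(I_k)\le\Sigma_0$ for all $k$. Let $G$ be the event on which the following three conditions hold.
\begin{enumerate}
\item[(G1)] All jumps in $(\Sigma_0,\Sigma_{m+1}]$ have size at most $1$.
\item[(G2)] For all $k$ and $0\le j\le m+1-n$, the interval $(\Sigma_j,\Sigma_{j+n}]$ contains at least $m+2$ of the times $\sigma_i(I_k)$, $i\ge1$.
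\item[(G3)] For all $k$, we have $\sigma_{K^2}(I_k)\ge\Sigma_{m+1}$.
\end{enumerate}

\begin{lemma}\label{lem:extract}
On $G$, consider a chain that is admissible for the big box. Suppose that it has extent at least $2$, or that it meets two big columns whose indices differ by at least $n+1$. Then there is an $\eta$-traversed small box $(I_k,i)$ whose window contains a jump of the chain. If the extent is at least $2$, we can choose $I_k$ to contain the range of any prescribed jump of the chain.
\end{lemma}

\begin{proof}
If the extent is at least $2$, pass to a shortest subchain of consecutive jumps that contains the prescribed jump and has extent at least $2$. By (G1) its extent is less than $3$, so its ranges lie in some $I_k$. If the extent is less than $2$, all ranges lie in some $I_k$ already. In that case (G2) shows that the chain meets two columns of $I_k$ whose indices differ by more than $m$.

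In either case, let $i$ be the first column of $I_k$ met by the resulting chain. Then $i<K^2$ by (G3). If this chain stays in columns $i,\ldots,i+m$, we are in the first case, and it traverses $(I_k,i)$ by its extent. Otherwise, by \eqref{eq:column}, it has a subchain in these columns that joins column $i$ to column $i+m$.
\end{proof}

\begin{lemma}\label{lem:two}
On $G$, if the big box is $\eta$-traversed, then two small boxes are $\eta$-traversed that have either level intervals at distance at least $3$, or disjoint windows.
\end{lemma}

\begin{proof}
Suppose an admissible chain has extent at least $2K$. Apply Lemma \ref{lem:extract} once to its jump with the lowest bottom and once to its jump with the highest top. The two intervals obtained are at distance at least $2K-8\ge3$.

Suppose instead that it meets big columns $0$ and $m$. By \eqref{eq:column}, it has a subchain in big columns $0,\ldots,n+1$ that meets the first and last of them. It has a similar subchain in big columns $m-n-1,\ldots,m$. Apply Lemma \ref{lem:extract} to each. The first window obtained contains a time at most $\Sigma_{n+2}$, and the second contains a time after $\Sigma_{m-n-1}$. A window for $I_k$ contains only $m+1$ of the times $\sigma_i(I_k)$, so by (G2) it cannot contain $n$ consecutive columns of the big box. Hence the first window ends before $\Sigma_{2n+2}$, and the second begins after $\Sigma_{m-2n-1}=\Sigma_{2n+2}$.
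\end{proof}

\subsection{Estimates as $\alpha\uparrow1$}

Start $X$ from an integer and record its successive visits to integers, ignoring repetitions. This gives a random walk, which determines the order of all the times $\sigma_i(I_k)$ and $\Sigma_j$. As $\alpha\uparrow1$, the Laplace exponent tends to $\lambda^2$, so $X$ converges in law to a multiple of Brownian motion. Since $X$ has no negative jumps, and Brownian motion passes to both sides of a level immediately after hitting it, the hitting times of integers converge as well. Therefore:
\begin{equation}\label{eq:walk}
 \begin{gathered}
 \text{the law of a step converges to the uniform law on }\{-1,1\},\text{ and}\\
 \text{the probability of a jump larger than $1$ during a step tends to }0.
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:geometry}
We have $\limsup_{\alpha\uparrow1}\bP(G^c)=O(K^{-7})$ as $K\to\infty$.
\end{lemma}

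\begin{proof}
By \eqref{eq:walk}, the number of steps up to $\Sigma_{m+1}$ is tight as $\alpha\uparrow1$. So (G1) holds with probability tending to $1$, and we may estimate (G2) and (G3) for simple symmetric random walk.

Fix $I_k=[u,v]$. A big column consists of an ascent from $0$ to $4K$ and a descent back to $0$. By the gambler's ruin formula, the number of passages from $v$ to $u$ during the ascent is geometric with stopping probability $4/(4K-u)$. During the descent, it is one plus a geometric variable with stopping probability $4/v$. Both stopping probabilities are at least $1/K$, and one of them is at most $2/K$.

A big column thus contains fewer than $m+2$ of the times $\sigma_i(I_k)$ with probability at most $2(m+2)/K$. Big columns are independent, so (G2) fails with probability at most
\[
 4K(m+2)\big(2(m+2)/K\big)^n=O(K^{-7}).
\]
Up to an additive constant, the number of times $\sigma_i(I_k)\le\Sigma_{m+1}$ is a sum of $2m+3$ geometric variables with stopping probabilities at least $1/K$. So (G3) fails with probability exponentially small in $K$.
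\end{proof}

\begin{lemma}\label{lem:indep}
Fix $K$ and two small boxes $(I,i)$ and $(I',i')$.
\begin{enumerate}
\item[(i)] The probability that both are $\eta$-traversed and that the first window ends before the second begins is at most $b(\eta)^2$.
\item[(ii)] If $I$ and $I'$ are at distance at least $3$, the probability that both are $\eta$-traversed is at most $b(\eta)^2+o(1)$ as $\alpha\uparrow1$, uniformly in $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the strong Markov property at $\sigma_{i'}(I')$.

For (ii), let $I=[u,v]$ and $I'=[u',v']$ with $u'\ge v+3$. Cut the path at its alternating visits to $v+1$ and $v+2$, beginning with $v+1$. Call a piece \emph{low} if it runs from $v+1$ to $v+2$, and \emph{high} otherwise. The pieces are independent, and high pieces never go below $v+1$. So the low pieces determine whether $(I,i)$ is $\eta$-traversed.

Build $X'$ from $X$ by replacing all low pieces with independent copies. Then $X'$ has the law of $X$ and is independent of the low pieces of $X$. The probability that $(I,i)$ is $\eta$-traversed for $X$ and $(I',i')$ is $\eta$-traversed for $X'$ is therefore $b(\eta)^2$.

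Suppose that the first $N$ low pieces of both paths stay below $u'$, and that the window of $(I',i')$ for $X$ ends before the next low piece. Up to the end of this window, all visits to $I'$ and all jumps with range meeting $I'$ then occur in the common high pieces. So, for every $\eta$, the box $(I',i')$ is $\eta$-traversed for $X$ if and only if it is for $X'$. A low piece reaches $u'$ only if the walk skips the level $v+2$. By \eqref{eq:walk}, the probability of our supposition tends to $1$ as first $\alpha\uparrow1$ and then $N\to\infty$.
\end{proof}

\subsection{The recursion and the proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:disc}
We have $p(\alpha)=0$ for all $\alpha$ sufficiently close to $1$.
\end{proposition}

\begin{proof}
Put $\varepsilon=K^{-6}/64$. By Lemma \ref{lem:geometry}, we can fix $K$ so that $\limsup_{\alpha\uparrow1}\bP(G^c)<\varepsilon$. There are at most $16K^6$ ordered pairs of small boxes. By Lemmas \ref{lem:two} and \ref{lem:indep}, for all $\alpha$ close enough to $1$ we have $\bP(G^c)\le\varepsilon$ and
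\[
 b(\eta/K)\le16K^6\,b(\eta)^2+\varepsilon\qquad\text{for all }\eta>0.
\]
Fix such an $\alpha$. If $b(\eta)\le2\varepsilon$, then $b(\eta/K)\le64K^6\varepsilon^2+\varepsilon=2\varepsilon$. Since $b(\eta)=0$ for $\eta>4$, induction gives $b(\eta)\le2\varepsilon$ for all $\eta>0$. Hence $b(0)\le2\varepsilon$.

With probability at least $1-\varepsilon-8K^3\varepsilon>\frac34$, the event $G$ occurs and no small box is $0$-traversed. Choose $R$ so large that $X$ stays above $-R$ until $\Sigma_{m+1}$ with probability greater than $\frac12$. We work on the intersection of these events, which has positive probability. Add an initial jump from $-R$ to $4K$ and stop $X$ on hitting $-R$. Up to translation, this is a clade.

Let $A$ be the set of jumps in big columns $n+2,\ldots,3n+2$ whose ranges lie in $[2K-2,2K+2]$. By \eqref{eq:column}, some jump $t$ in big column $2n+2$ crosses level $2K$, and $t\in A$ by (G1). Also by \eqref{eq:column}, a jump in $A$ can touch another jump of the loop only along an arc that stays in its own big column and a neighbouring one.

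Suppose a chain in the loop starts at $t$ and leaves $A$. Stop it at its first jump outside $A$. By the preceding observation and (G1), it is then admissible for the big box, with $\eta=0$. It has extent at least $2$ or meets a big column at distance $n+1$ from that of $t$. Lemma \ref{lem:extract} now gives a $0$-traversed small box, a contradiction.

So the component of $t$ lies in $A$ and misses the initial jump. Therefore $p(\alpha)<1$, and Proposition \ref{prop:01} gives $p(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:01}, $p$ takes only the values $0$ and $1$. By Theorem \ref{thm:mono}, it is non-increasing. Let $\alpha_c=\sup\{\alpha\colon p(\alpha)=1\}$. Lemma \ref{lem:num} and Proposition \ref{prop:conn} give $\alpha_c>\frac12$, and Proposition \ref{prop:disc} gives $\alpha_c<1$. Propositions \ref{prop:01} and \ref{prop:faces} translate the value of $p(\alpha)$ into the stated conclusions for the graph of faces.
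\end{proof}

\appendix

\section{Touching faces: proof of Proposition \ref{prop:faces}}\label{app:faces}

We use the description of identified points in \cite[Sections 1.4 and 4.2]{BCS}: almost surely, $D^*(a,a')=0$ if and only if $D^{\rm u}(a,a')=0$ or $D^{\rm d}(a,a')=0$. Equivalently, $\be(a)$ and $\be(a')$ have a common value $h$, and on one of the closed arcs between $a$ and $a'$ we have $\be\ge h$ throughout or $\be\le h$ throughout. As $\be$ has no negative jumps, it takes the value $h$ at $r_t(h)$ and at $l_t(h)$.

Suppose that jumps $s<t<s+1$ both cross $h$ and that no jump in $(s,t)$ does. Let $u=\inf\{v>s\colon\be(v)<h\}<t$. By Corollary \ref{cor:RK}(ii) and Lemma \ref{lem:transfer}(i), we have $\be\le h$ on $[u,t)$. So $\be\ge h$ on $[r_s(h),u]$ and $\be\le h$ on $[u,l_t(h)]$. Hence $r_s(h)$ and $l_t(h)$ have the same image, and the two faces intersect.

Conversely, suppose that the faces of $s$ and $t$ intersect. Then there is a level $h$ in the closures of both ranges, and there are identified times $a\in\{l_s(h),r_s(h)\}$ and $a'\in\{l_t(h),r_t(h)\}$. No jump strictly between $s$ and $a$ crosses $h$. The same holds on one of the arcs from $a$ to $a'$, and strictly between $a'$ and $t$. So one of the open arcs between $s$ and $t$ contains no jump crossing $h$.

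It remains to show that $h$ is not an endpoint of either range. By symmetry in $s,t$ and by rotation, it suffices to exclude $h=\be(t)$. By Lemma \ref{lem:transfer}(i), this follows from two a.s.\ properties of $X$, one for each arc.
\begin{enumerate}
\item[(P1)] For every jump $t$, the level $X(t)$ is crossed by jumps immediately after $t$.
\item[(P2)] For all jumps $s<t$ with $X(t)\le X(s)$, the level $X(t)$ is crossed by a jump in $(s,t)$.
\end{enumerate}
By regularity and Corollary \ref{cor:RK}(ii), the level occupied at any finite stopping time is crossed immediately afterwards. This gives (P1).

For (P2), fix $s$ from an enumeration of the jumps by stopping times. Let $N_t$ be the set of levels $h\le X(s)$ that are visited during $[s,t)$ but crossed by no jump in $(s,t)$. Each fixed level is crossed immediately after it is first visited, so by Fubini's theorem $\bigcup_tN_t$ is a.s.\ Lebesgue-null. The set $N_t$ is determined by the path before $t$, and the L\'evy measure has a density. By the compensation formula, a.s.\ no jump $t>s$ has $X(t)\in N_t$. Finally, if $X(t-)<X(t)\le X(s)$, the level $X(t)$ has been visited during $[s,t)$. This proves (P2). \qed

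\section{The value at $\alpha=\frac12$: proof of Lemma \ref{lem:num}}\label{app:num}

Locally uniformly in $\alpha$, the product $\varphi(\rho)H(\rho)$ is $O(\rho^{-\alpha}\log(1/\rho))$ at $0$ and $O(\rho^{-2})$ at infinity. Continuity of $\Delta$ follows by dominated convergence.

Let $\alpha=\frac12$ and $\lambda=\log(1+\sqrt2)$. Then $H(\rho)=2\arsinh(\rho^{-1/2})$, and we must show that $\int_0^\infty\varphi H<\frac{14}3$. The substitution $t=\rho^{-1/2}$ gives
\begin{equation}\label{eq:tail}
 \int_1^\infty\varphi H=2\int_0^1(3-2t^2)\arsinh t\,dt=\frac{14\lambda}3+\frac{62-58\sqrt2}9<1.8882 .
\end{equation}

On $(0,1)$, the binomial series gives $\varphi(\rho)=\frac38\rho^{-1/2}+\frac1{16}\rho^{1/2}+\rho^{3/2}\psi(\rho)$. Here $\psi$ is a power series with positive coefficients, so it is increasing. By \eqref{eq:triple} with $x=1$ and $d=\infty$, the function $c\varphi$ is the density of $U+O$, so $\int_0^\infty\varphi=\pi$. Also $\int_1^\infty\varphi=\frac73$. Hence
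\[
 \int_0^1\rho^{3/2}\psi(\rho)\,d\rho=\pi-\frac73-\frac34-\frac1{24}=\pi-\frac{25}8 .
\]
Substituting $\rho=t^2$ and integrating by parts, we find
\[
 \int_0^1\rho^{-1/2}H=8\lambda,\qquad
 \int_0^1\rho^{1/2}H=\frac{2(\lambda+\sqrt2)}3,\qquad
 \int_0^1\rho^{3/2}H=\frac{11\lambda-\sqrt2}{10}.
\]
Since $\psi$ increases and $H$ decreases, they are negatively correlated under the probability measure $\frac52\rho^{3/2}d\rho$ on $(0,1)$. Therefore
\begin{equation}\label{eq:head}
 \int_0^1\varphi H\le3\lambda+\frac{\lambda+\sqrt2}{24}+\Big(\pi-\frac{25}8\Big)\frac{11\lambda-\sqrt2}4<2.6442+0.0957+0.0344 .
\end{equation}
Adding \eqref{eq:tail} and \eqref{eq:head} gives $\int_0^\infty\varphi H<4.6625<\frac{14}3$. \qed

\end{document}
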